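\documentclass{epl2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bI}{\mathbf{I}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Exact laws for the loss of synchronization in small-world
networks with inhibitory links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact laws for the loss of synchronization}
\institute{}

\abstract{
A ring of $N$ delay-coupled neurons, each exciting $k$ neighbors on either
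side, loses synchrony when enough inhibitory shortcuts are added at random.
The critical probability $p_c$ and the shape of this transition have been
described by numerical fits. We derive both rigorously for large $N$, with
stability defined, as in those studies, by the circular master stability
region. The transition is sharp only for $k\gg N^{1/3}$. There the critical
number of links has Gaussian plus Rayleigh fluctuations around an explicit
center, and the transition curve has a closed form without free parameters.
For $k$ of order $N^{1/3}$ the limit law is governed by a Brownian bridge,
and for smaller $k$ one link suffices. For $k/N>0.3676\ldots$ synchrony is
never lost. We also show that $p_c$ vanishes at least as fast as $1/N$ in
random networks of fixed mean degree, where it was reported to be
independent of $N$.}

\maketitle

\section{Introduction}
Small-world (SW) networks \cite{WAT98} are a standard model of neuronal
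connectivity, and a basic question is how much inhibition a synchronized
network can tolerate. Lehnert, Dahms, H\"ovel and Sch\"oll \cite{LEH11}
added inhibitory links with probability $p$ to an excitatory ring of $N$
nodes and coupling range $k$. They computed the fraction $f(p)$ of
desynchronized networks, fitted it by a logistic function, and obtained for
its midpoint
\begin{equation}\label{fit}
p_c\approx1.16\,k/N-0.07 .
\end{equation}
This relation cannot hold for $k/N<0.06$, where it is negative.

Keane \textit{et al.} \cite{KEA12} found the same transition for type-I
neurons. They attributed it to the drift of isolated, approximately normally
distributed eigenvalues. Deterministic rings with inhibition have explicit
spectra \cite{WIL14,YOO26}. In particular, Yoon and Kuehn \cite{YOO26} give
the stability condition for a ring with uniform long-range inhibition, which
is the ensemble average of the present model. Perturbative and mean-field
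spectra are known for excitatory shortcuts \cite{BAR02,GRA12}, and the scale
$k\sim N^{1/3}$ appears in Ref.~\cite{BAR02} as a limit of validity. Random
repulsive links have been studied in globally coupled and Erd\H os--R\'enyi
networks \cite{ZAN05,BAN18}. For a given signed network there are exact
criteria, for instance in terms of effective resistances
\cite{BRO14,ZEL14}, and moment bounds \cite{AGB20}. To our knowledge, no
threshold or limit law has been proved for the random SW model itself.

In this Letter, we determine the limiting distribution of the critical
number of inhibitory links, and with it the whole curve $f(p)$. The result
covers all ranges $k\ge2$, except for one boundary value of $k/N$.

The underlying dynamics is the FitzHugh-Nagumo network
\begin{equation}\label{fhn}
\epsilon\dot u_i=u_i-\frac{u_i^3}{3}-v_i
+C\sum_{j=1}^NG_{ij}[u_j(t-\tau)-u_i],\qquad \dot v_i=u_i+a ,
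\end{equation}
with coupling strength $C$ and delay $\tau$. The coupling matrix $\bG$ is
built as in Ref.~\cite{LEH11}, with undirected links. The ring has adjacency
matrix $\bA$ and leaves $M=Nh/2$ pairs of nodes free, where $h=N-2k-1\ge1$.
We order the free pairs uniformly at random and make the first $m$ of them
inhibitory, with adjacency matrix $\bB$. Let $d_i$ be the row sums of
$\bA-\bB$. For $i\ne j$ we set $G_{ij}=(A_{ij}-B_{ij})/|d_i|$. We set
$G_{ii}=0$ if $d_i>0$ and $G_{ii}=2$ if $d_i<0$, so that all row sums of
$\bG$ equal one. In the ensemble with parameter $p$, the number $m$ is
binomial with $kN$ trials and success probability $p$, capped at $M$.

\section{Stability analysis}
The master stability function \cite{PEC98} reduces the stability of
synchrony to a condition on the transversal eigenvalues $\nu$ of $\bG$.
These are all eigenvalues except the one belonging to
$\mathbf 1=(1,\dots,1)^T$. For eq.~\eqref{fhn}, numerics and an approximate
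Floquet expansion give the stable region $|\nu|<1$, and $f$ is computed
from this condition in Ref.~\cite{LEH11}. We adopt it as our definition and
do not prove it for the delay equation. Thus a network is \emph{stable} if
$|\nu|<1$ for all transversal eigenvalues, and \emph{desynchronized}
otherwise or if some $d_i=0$.

For a pair $e=\{i,j\}$ let $\bb_e=\boldsymbol\delta_i-\boldsymbol\delta_j$
and $\mathbf a_e=\boldsymbol\delta_i+\boldsymbol\delta_j$, where
$\boldsymbol\delta_i$ are the unit vectors. With $\bD=\mathrm{diag}(d_i)$
define
\begin{equation}
\bL_m=\bD-\bA+\bB=\bL_0-\sum_e\bb_e\bb_e^T,\qquad
\bQ_m=\bD+\bA-\bB=\bQ_0-\sum_e\mathbf a_e\mathbf a_e^T ,
\end{equation}
where the sums run over the $m$ inhibitory links.

\begin{lemma}\label{red}
For any excitatory graph, the network is stable if and only if $\bL_m$ is
positive definite on $\mathbf 1^\perp$ and $\bQ_m$ is positive definite.
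\end{lemma}

\noindent\textit{Proof.} Let all $d_i\ne0$. Whatever their signs,
$\bI-\bG=|\bD|^{-1}\bL_m$, which is similar to
$|\bD|^{-1/2}\bL_m|\bD|^{-1/2}$. By Sylvester's law of inertia, all
transversal eigenvalues are below $1$ exactly when $\bL_m$ is positive
definite on $\mathbf 1^\perp$. That condition forces $d_i=(\bL_m)_{ii}>0$,
so it also fails when some $d_i=0$. If it holds, then
$\bI+\bG=\bD^{-1}\bQ_m$, and all eigenvalues exceed $-1$ exactly when
$\bQ_m$ is positive definite. \hfill$\Box$

\medskip
Both matrices decrease with every added link, so synchrony, once lost, is
not regained. Let $m_c$ be the smallest $m$ at which the network is
desynchronized, with $m_c=\infty$ if there is none. If $X$ is binomial with
parameters $(kN,p)$ and independent of $m_c$, then
\begin{equation}\label{fX}
f(p)=\PP(X\ge m_c).
\end{equation}
The critical probability is defined by $f(p_c)=1/2$.

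\section{Excitatory coupling}
The matrices of the ring are diagonal in the Fourier basis, indexed by
$-N/2<l\le N/2$. Put
\begin{equation}
s_l=\frac{\sin[(2k+1)\pi l/N]}{\sin(\pi l/N)},\quad s_0=2k+1,\qquad
\Gamma=\sum_{j=1}^kj^2,\qquad g=\frac{\Gamma}{N}.
\end{equation}
For large $k$ we have $g\simeq k^3/(3N)$. The eigenvalues of $\bQ_0$ are
$2k-1+s_l$, and those of $\bL_0$ are
\begin{equation}
\lambda_l=2k+1-s_l=4\sum_{j=1}^k\sin^2(\pi jl/N).
\end{equation}
Inverse powers of $\bL_0$ are taken on $\mathbf 1^\perp$.

\begin{lemma}\label{ring}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] $\bQ_0\succeq(k-3/2)\bI$, and for $l\ne0$
\[
\frac1{\lambda_l}\le\frac{N^2}{16\Gamma l^2}+\frac1k .
\]
In particular, the ring alone is stable.
\item[(ii)] For every pair $e$,
$\bb_e^T\bL_0^{-1}\bb_e\le\rho:=1/g+4/k$.
\item[(iii)] If $k/N\to\kappa<1/2$, there is $\eta>0$ such that
$\lambda_1/\lambda_l\le1-\eta$ for all $|l|\ge2$ and large $N$. If
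$\kappa>0$, also $|s_l|\le(1-\eta)s_1$ for these $l$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} We use $2x/\pi\le\sin x\le x$ on $[0,\pi/2]$,
which gives $|s_l|\le N/(2|l|)$.

(i) We have $s_l\ge0$ for $|l|\le N/(2k+1)$, and $|s_l|<k+1/2$ otherwise.
This bounds $\bQ_0$. For $|l|\le N/(2k)$ we have
$\lambda_l\ge16\Gamma l^2/N^2$. For larger $|l|$ we have $|s_l|<k$, so
$\lambda_l>k$.

(ii) The left side is at most
$(4/N)\sum_{l\ne0}\lambda_l^{-1}\le\pi^2/(12g)+4/k$.

(iii) For $\kappa=0$, compare $\lambda_1\le4\pi^2\Gamma/N^2=o(k)$ with the
two lower bounds in (i). This gives $\lambda_1/\lambda_l\le\pi^2/16$. For
$\kappa>0$ and fixed $l$,
\begin{equation}\label{slim}
s_l/N\to\sin(2\pi\kappa l)/(\pi l).
\end{equation}
Now $|\sin lx|<l\sin x$ for $l\ge2$ and $0<x<\pi$, while large $l$ are
covered by $|s_l|\le N/(2|l|)$. This proves the claim on $s_l$. The claim on
$\lambda_l$ follows because $\lambda_l-\lambda_1=s_1-s_l$ and $s_1$ is of
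order $N$. \hfill$\Box$

\section{Inhibitory coupling}
Two families of random variables describe the transition. For short
coupling range, let $J_1,J_2,\dots$ be intervals whose endpoints are
independent and uniform on $[0,1]$. Let $\Lambda_m$ be the largest
eigenvalue of the $m\times m$ matrix
\begin{equation}\label{bridge}
\Sigma_{ef}=|J_e\cap J_f|-|J_e|\,|J_f| .
\end{equation}
This is the covariance matrix of the increments of a Brownian bridge over
these intervals.

For long coupling range, let $Z$ be standard normal, with distribution
function $\Phi$. Let $R$ be an independent Rayleigh variable,
$\PP(R>x)=e^{-x^2/2}$ for $x\ge0$. Define
\begin{gather}
q=\frac{\lambda_1}{N-\lambda_1},\qquad m_*=qM,\qquad p_*=\frac{m_*}{kN},
\qquad\gamma=\frac{h(3h+4s_1-s_2)}{2(h+s_1)^2},\\
\Delta=\frac{2(1-q)\sqrt{m_*}}{(1+q)s_1},\qquad
\alpha^2=(1-q)(\gamma-1),\qquad\beta^2=\frac{(1-q)\gamma}{2},\\
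\sigma^2=\alpha^2+1-p_*,\qquad\bar\sigma^2=\sigma^2+\beta^2 .
\end{gather}
Finally, $\ell(\kappa)=2\kappa-\sin(2\pi\kappa)/\pi$ is increasing, and we
let $\kappa_0=0.3676\ldots$ be the solution of $\ell(\kappa_0)=1/2$.

\begin{theorem}\label{main}
Let $N\to\infty$ with $k=k(N)\ge2$ and $k/N\to\kappa$.

\noindent(A) If $g\to g_\infty\in[0,\infty)$, then
$\PP(m_c\le m)\to\PP(\Lambda_m\ge g_\infty)$ for every $m\ge1$, and the
limit tends to $1$ as $m\to\infty$. If $kNp\to\mu<\infty$, then
\begin{equation}\label{fA}
f(p)\to\sum_{m\ge1}e^{-\mu}\frac{\mu^m}{m!}\,\PP(\Lambda_m\ge g_\infty).
\end{equation}

\noindent(B) If $g\to\infty$ and $\kappa<\kappa_0$, then uniformly in $x$
\begin{equation}\label{lawB}
\PP\Big(\frac{m_*-m_c}{\sqrt{m_*}}\ge x\Big)
=\PP(\Delta+\alpha Z+\beta R\ge x)+o(1).
\end{equation}
Uniformly in $p$, with $x=(m_*-kNp)/\sqrt{m_*}-\Delta$,
\begin{equation}\label{fB}
f(p)=\Phi\Big(-\frac x\sigma\Big)
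+\frac\beta{\bar\sigma}\,e^{-x^2/(2\bar\sigma^2)}\,
\Phi\Big(\frac{\beta x}{\sigma\bar\sigma}\Big)+o(1).
\end{equation}

\noindent(C) If $\kappa>\kappa_0$, then $m_c=\infty$ for all large $N$.
\end{theorem}

The proof is given in the appendix. It shows that, with probability tending
to one, stability is lost at $\nu=1$ and not at $\nu=-1$. The limits are
therefore the same for every stable region whose real section contains
$(-1,1)$ and lies in $(-\infty,1)$. In particular, the bulge near $\nu=-1$
noted in Ref.~\cite{LEH11} does not shift the limiting curves.

In case (A), the transition is not sharp, since the limit \eqref{fA} lies
strictly between $0$ and $1$ for every $\mu>0$. As
$\Lambda_1=|J_1|(1-|J_1|)$, the first inhibitory link already destroys
synchrony with limiting probability $\sqrt{1-4g_\infty}$ when
$g_\infty\le1/4$. For $g_\infty=0$, which includes fixed $k$, we obtain
$f\to1-e^{-\mu}$. The mean number $kNp_c$ of links at the midpoint then
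tends to $\ln2$, and not to zero as suggested in Ref.~\cite{LEH11}.

In case (B), $m_*\to\infty$ and the transition is sharp. If $x_0$ is the
value of $x$ at which the main term of eq.~\eqref{fB} equals $1/2$, then
\begin{equation}\label{pc}
p_c=\frac{m_*-(\Delta+x_0+o(1))\sqrt{m_*}}{kN}.
\end{equation}
The leading term $m_*$ is the threshold of the averaged network, cf.\
Ref.~\cite{YOO26}. Two effects lower it. The critical Fourier mode is doubly
degenerate, and the disorder splits it. This produces the Rayleigh term and
makes the curve neither Gaussian nor logistic. The disorder also couples the
critical modes to all others, which produces the shift $\Delta$. The window
has width of order $\sqrt{m_*}/(kN)$ in $p$, which is of order $1/N$ at
fixed $k/N$.

To leading order, eq.~\eqref{fit} is thus replaced by
\begin{equation}\label{three}
p_c\simeq
\begin{cases}
\dfrac{\ln2}{kN}, & k\ll N^{1/3},\\[3mm]
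\dfrac{2\pi^2}{3}\Big(\dfrac kN\Big)^2, & N^{1/3}\ll k\ll N,\\[3mm]
\dfrac{1-2\kappa}{2\kappa}\,\dfrac{\ell(\kappa)}{1-\ell(\kappa)},
 & k/N\to\kappa\in(0,\kappa_0).
\end{cases}
\end{equation}
The last expression is nearly straight at intermediate $\kappa$, which
explains the success of the linear fit:
\begin{center}
\begin{tabular}{l|cccccc}
$\kappa$ & 0.05 & 0.10 & 0.15 & 0.20 & 0.25 & 0.30\\\hline
eq.~\eqref{three} & 0.015 & 0.052 & 0.104 & 0.162 & 0.222 & 0.282\\
eq.~\eqref{fit} & $-0.012$ & 0.046 & 0.104 & 0.162 & 0.220 & 0.278
\end{tabular}
\end{center}

The finite-size terms can be compared with the example fit of
Ref.~\cite{LEH11}, for $N=100$ and $k=24$. Our formulas give $m_*=528.9$,
$\Delta=0.949$, $\sigma=0.900$, $\beta=0.641$ and $x_0=0.796$. The averaged
network predicts $p_*=0.2204$, while eq.~\eqref{pc} without its error term
gives $p_c=0.2037$. The published value is $0.20387$. The slope from
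eq.~\eqref{fB} is $4f'(p_c)\approx168$, against the fitted logistic
steepness $186$. Since the theorem is asymptotic, this comparison is only a
consistency check.

For random excitatory networks with fixed $k$, Ref.~\cite{LEH11} concluded
that $p_c$ becomes independent of $N$. This fails for large $N$.

\begin{theorem}\label{rand}
Fix $k\ge2$, and let the excitatory graph be uniform among the connected
graphs with $N$ nodes and $kN$ links. Put $\theta=ke^{-k}/\cosh(ky)$, where
$y>0$ solves $y=\tanh(ky)$. Then for every $m$
\begin{equation}
\limsup_{N\to\infty}\PP(m_c>m)\le(1-\theta)^{2m}.
\end{equation}
If $kNp\to\mu$, then $\liminf f(p)\ge1-e^{-\mu\theta(2-\theta)}$. Hence
$p_c=O(1/N)$.
\end{theorem}

Here $\theta$ is the fraction of nodes with a single excitatory link. For
$k=10$ it is about $4\times10^{-8}$, so such nodes are practically absent
from networks with $N\ll10^7$. This is consistent with the plateau seen in
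Ref.~\cite{LEH11}.

\section{Conclusions}
We have derived the limit laws of the desynchronization transition in rings
with random inhibitory shortcuts. The control parameter is $k^3/N$. While it
stays bounded, a bounded random number of links destroys synchrony. When it
diverges, the transition is sharp and follows eq.~\eqref{fB}, and it
disappears for $k/N>\kappa_0$. At fixed $k$, neither SW nor random networks
tolerate a non-vanishing fraction of inhibitory links. The results depend on
the node dynamics only through the stable region, so they also apply to
type-I neurons whenever that region is circular \cite{KEA12}. The boundary
case $\kappa=\kappa_0$ and directed inhibitory links are not covered.

\section{Appendix: Derivation of the limit laws}
We normalize each link by the ring Laplacian, as in spectral sparsification
\cite{SPI11}. On $\mathbf 1^\perp$ put
\begin{equation}
\by_e=\bL_0^{-1/2}\bb_e,\qquad \bS=\sum_e\by_e\by_e^T .
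\end{equation}
Then $\bL_m$ is positive definite on $\mathbf 1^\perp$ exactly when
$\lambda_{\max}(\bS)<1$, and $|\by_e|^2\le\rho$ by Lemma~\ref{ring}. We
write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms,
and $o_P$, $O_P$ for orders in probability.

\subsection{Proof of Theorem \ref{main}(A)}
The number $\lambda_{\max}(\bS)$ is also the largest eigenvalue of the Gram
matrix $(\by_e\cdot\by_f)$. For $e=\{j,j'\}$ with $1\le j<j'\le N$, let
$J_e=[j/N,j'/N]$ and
$\chi_l(e)=e^{2\pi{\rm i}lj/N}-e^{2\pi{\rm i}lj'/N}$. Then
\begin{equation}
g\,\by_e\cdot\by_f=\sum_{l\ne0}\frac{\Gamma}{N^2\lambda_l}\,
\chi_l(e)\overline{\chi_l(f)} .
\end{equation}
Since $k=O(N^{1/3})$, the coefficient $\Gamma/(N^2\lambda_l)$ tends to
$1/(4\pi^2l^2)$ for fixed $l$. By Lemma~\ref{ring}(i) it is at most
$1/(16l^2)+g/(Nk)$, and the second term sums over $l$ to at most $g/k\to0$.
The coefficients therefore converge in $\ell^1$. By Parseval's identity for
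the indicators of the intervals,
\[
g\,\by_e\cdot\by_f=|J_e\cap J_f|-|J_e||J_f|+o(1)
\]
uniformly in $e$ and $f$. For fixed $m$ the endpoints become independent and
uniform, because the free pairs make up a fraction $1-o(1)$ of all pairs.
Hence $g\lambda_{\max}(\bS)$ converges in law to $\Lambda_m$.

If $g_\infty=0$, then $\Lambda_1>0$ almost surely, so $\bL_1$ fails to be
positive definite with probability tending to one. The ring is stable, so
$\PP(m_c=1)\to1$.

If $g_\infty>0$, then $k\to\infty$ and
$\bQ_m\succeq(k-3/2-2m)\bI$ is positive definite. It remains to check that
$\PP(\Lambda_m=g_\infty)=0$. For each ordering of the $2m$ endpoints,
$\det(g_\infty\bI-\Sigma)$ is a polynomial in the endpoints. It equals
$g_\infty^m\ne0$ when all of them are zero, so its zero set has measure
zero. Thus $\PP(m_c\le m)\to\PP(\Lambda_m\ge g_\infty)$.

The matrix $\Sigma$ is the Gram matrix of the functions $1_{J_e}-|J_e|$ in
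$L^2[0,1]$. Therefore
$\Lambda_m\ge\sum_{e\le m}(\int_{J_e}\sqrt2\cos2\pi x\,{\rm d}x)^2$, which
diverges almost surely by the law of large numbers. Equation~\eqref{fA}
follows from eq.~\eqref{fX} and the Poisson limit of $X$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}(B)}
The method is second-order perturbation theory for outlying eigenvalues, as
used for simple eigenvalues of random adjacency matrices in
Refs.~\cite{FUR81,CHA20}. We need three standard results.
\begin{enumerate}
\item[(a)] Draw $m$ of $M$ uniformly bounded vectors without replacement.
Suppose that $m\to\infty$, that $m/M\to q_\infty<1$, and that the population
covariance converges. Then the centered sum divided by $\sqrt m$ is
asymptotically normal, with $1-q_\infty$ times the limiting covariance
\cite{HAJ60}.
\item[(b)] A symmetric $N\times N$ matrix with independent centered entries
in $[-1,1]$ on and above the diagonal has norm $O(\sqrt N)$ with probability
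at least $1-4e^{-N}$ \cite[Cor.~4.4.8]{VER18}.
\item[(c)] If $\boldsymbol\xi$ has independent centered entries in $[-1,1]$,
then $\boldsymbol\xi^T\mathbf H\boldsymbol\xi$ deviates from its mean by
more than $u$ with probability at most
$2\exp[-c\min(u^2/\|\mathbf H\|_F^2,\,u/\|\mathbf H\|)]$, with an absolute
constant $c>0$. This is the Hanson-Wright inequality
\cite[Thm.~6.2.1]{VER18}.
\end{enumerate}

Fix $t\in\mathbb R$ and let $m=\lfloor m_*+t\sqrt{m_*}\rfloor$. For
$\kappa=0$ we have $q\to0$, $m_*\simeq2\pi^2g$, $\gamma\to3/2$ and
$\Delta\to0$. For $\kappa>0$ we have $q\to\ell/(1-\ell)\in(0,1)$, the
quantities $\lambda_1$ and $s_1$ are of order $N$, and $m_*$ and $g$ are of
order $N^2$. In both cases $\Delta,\alpha,\beta,\sigma$ converge, $\beta$
has a positive limit, and
\begin{equation}\label{small}
\rho\sqrt{m_*}=O\big(g^{-1/2}+(k/N)^{1/2}\big).
\end{equation}

\textit{Step 1: the mean.} On $\mathbf 1^\perp$, the sum of
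$\bb_e\bb_e^T$ over all free pairs is $N\bI-\bL_0$. Hence
\[
\E\bS=\frac m{m_*}\bS_*,\qquad \bS_*=q(N\bL_0^{-1}-\bI).
\]
Let $\bP$ project onto the plane of the modes $l=\pm1$. On this plane
$\bS_*$ is the identity. Its other eigenvalues are
$(\lambda_1/\lambda_l)(N-\lambda_l)/(N-\lambda_1)$, which lie in
$[0,1-\eta]$ by Lemma~\ref{ring}(iii). Write
\[
\bU=\bS-\E\bS=\bL_0^{-1/2}\bY\bL_0^{-1/2},\qquad
\bY=\E\bL_m-\bL_m,\qquad\bV=\bS-\bS_* .
\]

\textit{Step 2: the fluctuations are small.} The variance of a sum sampled
without replacement is at most $m$ times the mean square of a term. This
gives
\begin{equation}\label{var}
\E\|\bU\|_F^2\le m\rho^2,\qquad
\E\|\bU\bP\|_F^2\le\rho\,\mathrm{tr}(\bP\,\E\bS)=2\rho\,m/m_* .
\end{equation}
For $\kappa=0$, eq.~\eqref{small} yields $\|\bU\|=o_P(1)$.

For $\kappa>0$ we compare with the \emph{independent ensemble}, in which
each free pair is inhibitory with probability $q_m=m/M=q+O(1/N)$. It has the
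same mean matrices. It contains exactly $m$ links with probability at least
$1/(M+1)$, since $m$ is the mode of the link count, and it then coincides
with our ensemble. Events of probability $o(N^{-2})$ in the independent
ensemble thus have probability $o(1)$ in ours. Apply (b) to $\bB-\E\bB$ and
Hoeffding's inequality to the degrees. With probability tending to one,
\begin{equation}\label{conc}
\|\bY\|+\|\bQ_m-\E\bQ_m\|=O(N^{2/3}),
\end{equation}
so that $\|\bU\|\le\|\bY\|/\lambda_1\to0$. In both cases, therefore,
$\|\bV\|=o_P(1)$.

\textit{Step 3: reduction to two dimensions.} Let $\bK_*$ be the inverse of
$\bI-\bS_*$ on the modes $|l|\ge2$, and zero on the others. If
$\|\bV\|<\eta/2$, the block of $\bI-\bS$ on these modes is positive
definite, with inverse $\bK_*+O(\|\bV\|)$. The off-diagonal block of
$\bI-\bS$ equals that of $-\bU$, because $\bS_*$ commutes with $\bP$. Taking
the Schur complement, $\lambda_{\max}(\bS)<1$ holds exactly when a
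$2\times2$ matrix
\begin{equation}\label{schur}
\mathbf X=\bP\bV\bP+\bP\bU\bK_*\bU\bP+O(\|\bV\|\,\|\bU\bP\|^2)
\end{equation}
is negative definite. By eqs.~\eqref{small} and \eqref{var}, the error term
is $o_P(m_*^{-1/2})$.

\textit{Step 4: the first-order term.} For $e=\{j,j'\}$ put
\[
w_e=1-\cos\frac{2\pi(j-j')}N,\qquad\psi_e=\frac{2\pi(j+j')}N .
\]
The sum of $\cos(2\pi ld/N)$ over the free distances $k<d<N-k$ is $-s_l$ for
$l\ne0$. Hence the means of $w_e$ and $w_e^2$ over the free pairs are
$\bar w=1+s_1/h$ and $3/2+(4s_1-s_2)/(2h)$. The bounded variables
$\omega_e=w_e/\bar w$ thus have mean $1$ and mean square $\gamma$. Also
$m_*=N\lambda_1/(2\bar w)$. In the basis $\sqrt{2/N}\cos(2\pi j/N)$,
$\sqrt{2/N}\sin(2\pi j/N)$, a direct computation gives
\begin{equation}\label{block}
\bP\by_e\by_e^T\bP=\frac{\omega_e}{m_*}
\begin{pmatrix}1-\cos\psi_e&-\sin\psi_e\\-\sin\psi_e&1+\cos\psi_e\end{pmatrix}.
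\end{equation}
Summing over the links and subtracting the identity,
\begin{equation}
m_*\lambda_{\max}(\bP\bV\bP)=\sum_e\omega_e-m_*
+\Big|\sum_e\omega_ee^{{\rm i}\psi_e}\Big| .
\end{equation}
A rotation of the ring by one site preserves $\omega_e$ and adds $4\pi/N$ to
$\psi_e$. For $N>4$, the vector $\omega_e(1,\cos\psi_e,\sin\psi_e)$ therefore
has population mean $(1,0,0)$ and covariance
$\mathrm{diag}(\gamma-1,\gamma/2,\gamma/2)$. By (a), and with the constants
replaced by their limits,
\begin{equation}\label{first}
\sqrt{m_*}\,\lambda_{\max}(\bP\bV\bP)\to t+\alpha Z+\beta R
\quad\text{in law.}
\end{equation}

\textit{Step 5: the second-order term.} We claim that
\begin{equation}\label{second}
\sqrt{m_*}\,\bP\bU\bK_*\bU\bP=\Delta\bP+o_P(1).
\end{equation}
For $\kappa=0$ the left side is $O_P(\rho\sqrt{m_*})=o_P(1)$, and
$\Delta\to0$.

Let $\kappa>0$, and let $\boldsymbol\phi$ be a unit vector in the range of
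$\bP$. Since $qN=(1+q)\lambda_1$, the eigenvalues of
$\bL_0^{-1/2}\bK_*\bL_0^{-1/2}$ for $|l|\ge2$ are $1/[(1+q)(s_1-s_l)]$.
Hence
\begin{equation}\label{quad}
\boldsymbol\phi^T\bU\bK_*\bU\boldsymbol\phi
=\frac{(\bY\boldsymbol\phi)^T\bK\,\bY\boldsymbol\phi}{(1+q)\lambda_1s_1},
\end{equation}
where the circulant matrix $\bK$ has eigenvalues $s_1/(s_1-s_l)$ for
$|l|\ge2$ and $0$ otherwise. By Lemma~\ref{ring}(iii), $\|\bK\|\le1/\eta$,
and the eigenvalues of $\bK-\bI$ are $O(1/(1+|l|))$. The entries of
$\bK-\bI$ are thus $O(N^{-1}\ln N)$, so $\bb_e^T\bK\bb_e=2+o(1)$ uniformly
in $e$.

In the independent ensemble, $\bY\boldsymbol\phi=\mathbf T\boldsymbol\xi$.
Here $\xi_e$ are the centered link indicators, and $\mathbf T$ has columns
$(\bb_e\cdot\boldsymbol\phi)\bb_e$. The numerator in eq.~\eqref{quad} has
mean
\[
q_m(1-q_m)\sum_{e\ {\rm free}}(\bb_e\cdot\boldsymbol\phi)^2\,
\bb_e^T\bK\bb_e=(2+o(1))\,q(1-q)(N-\lambda_1)=(2+o(1))(1-q)\lambda_1 .
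\]
Since $(\bb_e\cdot\boldsymbol\phi)^2\le8/N$, we have
$\mathbf T\mathbf T^T\preceq8\bI$. The matrix
$\mathbf H=\mathbf T^T\bK\mathbf T$ therefore has bounded norm and rank at
most $N$, so $\|\mathbf H\|_F^2=O(N)$. By (c), the numerator is within
$N^{3/4}$ of its mean, except with probability $e^{-c'\sqrt N}$ for some
$c'>0$. This transfers to our ensemble as in Step~2. Thus eq.~\eqref{quad}
equals $(\Delta+o_P(1))/\sqrt{m_*}$. Applying this to the two basis vectors
and to their normalized sum proves eq.~\eqref{second}.

\textit{Step 6: no instability at $\nu=-1$.} Let $\kappa=0$ and
$r=\lceil k/4\rceil$. A given node has at least $r$ inhibitory links with
probability at most
\[
\binom hr\Big(\frac mM\Big)^r\le\Big(\frac{2em}{Nr}\Big)^r .
\]
Here $m/(Nr)=O(k^2/N^2)\to0$, and $k\ge N^{1/3}$ for large $N$. By a union
bound, with probability tending to one all inhibitory degrees are below
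$k/4$. Then $\|\sum_e\mathbf a_e\mathbf a_e^T\|\le k/2$, and $\bQ_m$ is
positive definite by Lemma~\ref{ring}(i).

Let $\kappa>0$. The eigenvalues of $\E\bQ_m$ are $2k-1-q_mh+(1+q_m)s_l$ for
$l\ne0$, and $4k-2q_mh$ for $l=0$. The definition of $q$ gives
$2k+1-qh=(1+q)s_1$. Up to $O(1)$, these eigenvalues are therefore
$(1+q)(s_1+s_l)$ and $2(1+q)s_1$. By Lemma~\ref{ring}(iii) they exceed a
positive multiple of $N$. By eq.~\eqref{conc}, $\bQ_m$ is positive definite
with probability tending to one.

\textit{Step 7: conclusion.} Lemma~\ref{red}, Step~6 and
eqs.~\eqref{schur}, \eqref{first} and \eqref{second} give
\[
\PP(m_c\le m)=\PP(\lambda_{\max}(\mathbf X)\ge0)+o(1)
=\PP(t+\Delta+\alpha Z+\beta R\ge0)+o(1).
\]
The limit is continuous and both sides are monotone in $t$, so the
convergence is uniform. This is eq.~\eqref{lawB}.

If $kNp=m_*+t\sqrt{m_*}$, then $(X-m_*)/\sqrt{m_*}$ is asymptotically normal
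with mean $t$ and variance $1-p_*$, and it is independent of $m_c$. By
eq.~\eqref{fX}, $f(p)=\PP(\sigma Z+\beta R\ge x)+o(1)$ with $x=-t-\Delta$.
Monotonicity again gives uniformity. Finally,
\[
\PP(\sigma Z+\beta R\ge x)=\Phi\Big(-\frac x\sigma\Big)
+\int_{-\infty}^{x/\sigma}\frac{{\rm d}z}{\sqrt{2\pi}}\,
\exp\Big[-\frac{z^2}2-\frac{(x-\sigma z)^2}{2\beta^2}\Big],
\]
and completing the square yields eq.~\eqref{fB}. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}(C)}
By monotonicity it suffices to take $m=M$. For $l\ne0$, the eigenvalues of
$\bL_M$ are $2\lambda_l-N$, and those of $\bQ_M$ are $2k-1-h+2s_l$.
Equation~\eqref{slim} and $|s_l|\le N/(2|l|)$ give
$\max_{l\ne0}|s_l|\le N\sin(2\pi\kappa)/\pi+o(N)$. Both families are thus at
least $N[2\ell(\kappa)-1]-o(N)$, which is positive for $\kappa>\kappa_0$.
The remaining eigenvalue $4k-2h$ of $\bQ_M$ is positive because
$\kappa>1/4$. \hfill$\Box$

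\subsection{Proof of Theorem \ref{rand}}
Let $c(n,E)$ be the number of connected labeled graphs with $n$ nodes and
$E$ links. Bender, Canfield and McKay \cite{BEN90} proved that, uniformly
for $x=E/n$ in compact subsets of $(1,\infty)$,
\[
c(n,E)\simeq\binom{\binom n2}{E}e^{n\varphi(x)+\tilde a(x)},\qquad
e^{\varphi(x)}=\frac{2e^{-x}y^{1-x}}{\sqrt{1-y^2}} .
\]
Here $y>0$ solves $y=\tanh(xy)$, and $\tilde a$ is continuous.
Differentiation gives $\varphi'(x)=-\ln y$. For $r=1,2$, the probability that
$r$ given nodes all have degree one is therefore
\[
(N-r)^r\,\frac{c(N-r,kN-r)}{c(N,kN)}
\to\big[2k\,e^{-2k}\,e^{(k-1)\varphi'(k)-\varphi(k)}\big]^r=\theta^r .
\]
By Chebyshev's inequality, the fraction of such nodes tends to $\theta$ in
probability. An inhibitory link at one of them makes $d_i\le0$, which
desynchronizes the network by Lemma~\ref{red}. The first $m$ links avoid all
of them with probability tending to $(1-\theta)^{2m}$. Averaging over the
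Poisson limit of $X$ gives the bound on $f$. \hfill$\Box$

\end{document}
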